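\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}

\title{Limits of graphs with three eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected regular graph has exactly three distinct adjacency eigenvalues if and only if it is strongly regular. The problem of describing the nonregular graphs with three eigenvalues goes back to Bridges and Mena and to Haemers. We solve this problem at the level of graph limits. Apart from constants and complete multipartite limits, the limits of connected graphs with three eigenvalues form an explicit two-parameter family of two-step graphons, and every member of the family occurs. In particular, dense nonbipartite graphs with three eigenvalues and two valencies can have limiting valency ratio $\rho\in(0,1)$, with a proportion $w\in(0,1)$ of vertices of the larger valency, if and only if $\frac{w}{1-w}\geq 1-\rho-\rho^2$. The construction rests on a theorem about partitions of binary vector spaces into Fourier supports of Boolean functions. Finally, we show that the graphs can be chosen with unbounded coherent rank.
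\end{abstract}

\section{Introduction}

By a \emph{graph with three eigenvalues} we mean a finite connected simple graph whose adjacency matrix has exactly three distinct eigenvalues. The regular ones are the connected strongly regular graphs, which are closely tied to designs, two-distance sets and equiangular lines. Complete bipartite graphs give trivial nonregular examples. In 1995 Haemers asked what other graphs have three eigenvalues.

Some examples had already been found by Bridges and Mena \cite{bm81} in their work on Ryser's multiplicative designs \cite{rys72}. The systematic study began with Muzychuk and Klin \cite{mk98} and van Dam \cite{vd98}. Graphs with three eigenvalues are classified when the smallest eigenvalue is at least $-2$ \cite{vd98} and when the second largest is at most $1$ \cite{cgk18}. Those with two valencies, called \emph{biregular}, were studied by Cheng, Gavrilyuk, Greaves and Koolen \cite{cggk16}. Greaves and Yip obtained further examples from quasi-symmetric designs and by switching \cite{gy24}, and very recently from group divisible designs combined with Muzychuk's construction of strongly regular graphs \cite{gy26}.

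Little is known about which valencies are possible. De Caen asked whether a graph with three eigenvalues has at most three distinct valencies (see \cite{vkx15}). Even for biregular graphs, the known constructions start from special designs or strongly regular graphs and inherit their parameters. For instance, the points and planes of $AG(3,q)$, with edges for incidences and for pairs of nonparallel planes, form a graph with three eigenvalues \cite{vd98}. For large $q$ about half of its vertices have valency $\sim q^3$, and the others have valency $\sim q^2$.

In this paper we determine all possible shapes of large graphs with three eigenvalues, in the sense of dense graph limits \cite{lov12}. Call a pair $(\rho,w)$ \emph{admissible} if $0\leq\rho<1$, $0<w<1$ and
\begin{equation}\label{eq:adm}
\frac{w}{1-w}\geq 1-\rho-\rho^2.
\end{equation}
For such a pair define $0\le x<y\leq 1$ by
\begin{equation}\label{eq:xy}
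y^2=\frac{w+(1-w)\rho}{(1+\rho)\left(w+(1-w)\rho^2\right)},\qquad x=\rho y.
\end{equation}
Let $f:[0,1]\to[0,1]$ equal $y$ on a set of measure $w$ and $x$ elsewhere, and let $W_{\rho,w}$ be the graphon $f\otimes f$. It has two degrees, and their ratio is $\rho$.

\begin{theorem}\label{thm:main}
A graphon is the limit of a sequence of graphs with three eigenvalues, with orders tending to infinity, if and only if it is weakly isomorphic to one of the following:
\begin{enumerate}
\item[(i)] a constant;
\item[(ii)] a complete bipartite graphon, or a complete multipartite graphon with equal parts;
\item[(iii)] $W_{\rho,w}$ for an admissible pair $(\rho,w)$.
\end{enumerate}
\end{theorem}

The main part of the theorem is the existence of graphs in case (iii). It requires exact constructions for a dense subset of a two-dimensional region.

\begin{theorem}\label{thm:exist}
For a dense set of admissible pairs $(\rho,w)$ there is a sequence of biregular graphs with three eigenvalues, of the form $\theta_0>\theta>-\theta$, converging to $W_{\rho,w}$.
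\end{theorem}

\begin{corollary}\label{cor:val}
Let $\rho,w\in(0,1)$. Inequality \eqref{eq:adm} holds if and only if there is a sequence of nonbipartite biregular graphs with three eigenvalues, with orders tending to infinity and edge densities bounded away from zero, in which the ratio of the two valencies tends to $\rho$ and the proportion of vertices of the larger valency tends to $w$.
\end{corollary}

Thus every limiting ratio of valencies occurs, and the two classes can have arbitrary relative sizes exactly when $\rho\geq\frac{\sqrt5-1}{2}$. Graph limits do not see sets of $o(v)$ vertices in a graph of order $v$, so these results do not answer de Caen's question.

The \emph{coherent rank} of a graph is the dimension of the smallest matrix algebra that contains $I$, $J$ and the adjacency matrix and is closed under entrywise products. It equals $3$ for strongly regular graphs. For nonregular graphs with three eigenvalues it was studied in \cite{mk98,gy24}.

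\begin{theorem}\label{thm:rank}
Each sequence in Theorem \ref{thm:exist} can be chosen so that its graph of order $v$ has coherent rank $\Omega(\sqrt v)$.
\end{theorem}

The paper has the following structure. Section \ref{sect:basic} collects the spectral facts we need. In Section \ref{sect:part} we prove a general theorem on partitions of binary spaces. In Section \ref{sect:graphs} we turn such partitions into graphs and solve the resulting arithmetic conditions. Theorems \ref{thm:main} and \ref{thm:exist} are proved in Section \ref{sect:proofs}, and Theorem \ref{thm:rank} in Section \ref{sect:rank}. Section \ref{sect:discuss} lists open questions.

\section{Graphs with three eigenvalues}\label{sect:basic}

\subsection{Basic identities}

Let $\Gamma$ have order $v$, adjacency matrix $A$ and distinct eigenvalues $\theta_0>r>-s$. By the Perron--Frobenius theorem,
\begin{equation}\label{eq:alpha}
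(A-rI)(A+sI)=\alpha\alpha^T
\end{equation}
for a positive $\theta_0$-eigenvector $\alpha$ (see \cite{vd98}). So a vertex $u$ has valency $d_u=\alpha_u^2+rs$, and two nonadjacent vertices $u,z$ have $\alpha_u\alpha_z>0$ common neighbours.

Put $f=\alpha/\sqrt{\theta_0+s}$, so that $\|f\|^2=\theta_0-r$. The matrix $M=rI-A+ff^T$ is $r+s$ times the orthogonal projection onto the $(-s)$-eigenspace. Hence
\begin{equation}\label{eq:M}
M\succeq0,\qquad \sum_{z\neq u}M_{uz}^2=(r+f_u^2)(s-f_u^2),\qquad \|A-ff^T\|\leq\max(|r|,s).
\end{equation}

\begin{lem}\label{lem:small}
Either $\Gamma$ is complete bipartite, or it is regular and complete multipartite, or $r>0.3$ and $s\geq\sqrt2$.
\end{lem}

\begin{proof}
The graph is not complete, so it has an induced path on three vertices, and $s\geq\sqrt2$ by interlacing. Suppose it is not complete multipartite. Then some vertex $z$ is adjacent to neither end of an edge $uu'$. Together with a common neighbour of $z$ and $u$, these vertices induce a path or a triangle with a pendant edge. Both graphs have second eigenvalue greater than $0.3$.

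If $\Gamma$ is complete multipartite, then $r=0$, and \eqref{eq:alpha} gives $\alpha_u^2+\alpha_z^2-\alpha_u\alpha_z=v-s$ for $u,z$ in different parts. Suppose $u,u',z$ lie in three different parts and $\alpha_u\neq\alpha_{u'}$. Subtracting two such equations gives $\alpha_z=\alpha_u+\alpha_{u'}$. Then $\alpha_z\ne\alpha_u$, so also $\alpha_{u'}=\alpha_u+\alpha_z$, which is impossible. So there are two parts, or $\Gamma$ is regular.
\end{proof}

We call $\Gamma$ \emph{nontrivial} in the last case of the lemma.

\subsection{Rank and limits}

The next lemma is a standard comparison of eigenvalue multiplicity with rank.

\begin{lem}\label{lem:rank}
For nontrivial graphs with three eigenvalues, $\max(r,s)=o(v)$ as $v\to\infty$.
\end{lem}

\begin{proof}
Suppose one of $r,-s$ has absolute value at least $\varepsilon v$. Since $\operatorname{tr}A^2\leq v^2$, its multiplicity is at most $\varepsilon^{-2}$. If $\theta$ is the other one, then $A-\theta I$ has rank $R\leq\varepsilon^{-2}+1$. The rows of this matrix are distinct because $-\theta\notin\{0,1\}$, and they are determined by their entries in some $R$ columns. Therefore $v\leq3^R$.
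\end{proof}

We use the following facts about graphons \cite{lov12}. The limits of any class of graphs form a closed set in the cut distance. Two $v\times v$ matrices whose difference has operator norm $o(v)$ are at cut distance $o(1)$. Finally, if vectors $f$ have uniformly bounded entries whose empirical distributions converge to the distribution of a function $g$ on $[0,1]$, then $ff^T$ converges to $g\otimes g$.

\section{General theorem on partitions of binary spaces}\label{sect:part}

Throughout this section $q=2^t$ with $t\geq5$ odd. Vector spaces and linear maps are over $\F_2$ unless stated otherwise.

\subsection{Tiles}

Let $E=\F_q^2$. For $\xi=(\eta,\gamma)\in E$ let $\chi_\xi(z,z')=(-1)^{\Tr(\eta z+\gamma z')}$. Since cubing permutes $\F_q$, the sets
$$L_a=\{(z,(z+a)^3+z^3):z\in\F_q\}=\{(z,az^2+a^2z+a^3):z\in\F_q\},\qquad a\in\F_q,$$
partition $E$ into affine subspaces. The character $\chi_\xi$ is constant on $L_a$ exactly when $\xi$ lies in the $t$-dimensional subspace
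$$U_a=\{(\sqrt{\gamma a}+\gamma a^2,\gamma):\gamma\in\F_q\},$$
and then its value on $L_a$ is $(-1)^{\Tr(\gamma a^3)}$. These objects are familiar from the theory of crooked functions \cite{bf98} and of dimensional dual hyperovals \cite{yos99}.

For $a\neq c$ the intersection $U_a\cap U_c$ has exactly one nonzero vector $\xi_{ac}$, given by $\gamma=(a+c)^{-3}$. As $c$ runs through $\F_q\setminus\{a\}$, the vector $\xi_{ac}$ runs once through $U_a\setminus\{0\}$. So different pairs $\{a,c\}$ give different vectors. For $S\subset\F_q$ put
$$D_S=\bigcup_{a\in S}L_a,\qquad T_S=\{\xi_{ac}:a\in S,\ c\notin S\}.$$

\begin{lem}\label{lem:flat}
If $|S|=b$, then $|T_S|=b(q-b)$ and, with suitable signs,
$$1_{D_S}=\frac bq+\frac1q\sum_{\xi\in T_S}\pm\chi_\xi .$$
\end{lem}

\begin{proof}
We have $1_{L_a}=\frac1q\sum_{\xi\in U_a}\chi_\xi(L_a)\chi_\xi$. For $u=a/(a+c)$,
$$\Tr\frac{a^3+c^3}{(a+c)^3}=\Tr(u^2+u+1)=1.$$
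Hence $\chi_{\xi_{ac}}$ takes opposite values on $L_a$ and $L_c$, and it cancels when both $a$ and $c$ are in $S$.
\end{proof}

A \emph{$b$-tile of shape $S$} in a vector space $V$ is a set $\phi(T_S)$, where $|S|=b$ and $\phi:E\to V$ is linear and injective. We regard $S$ and $\phi$ as part of the data of the tile, and write $\tau_b=b(q-b)$ for its size.

\begin{theorem}\label{thm:part}
Let $b,b',b''\in\{1,\ldots,q-1\}$, where $b,b'$ are odd and $3\leq b\leq q-3$. There is $K$ with the following property. If $k\geq K$, $k'\geq0$ and
$$k\tau_b+k'\tau_{b'}+\tau_{b''}=2^N-1,$$
then $\F_2^N\setminus\{0\}$ can be partitioned into $k$ $b$-tiles, $k'$ $b'$-tiles and one $b''$-tile. Moreover, the $b'$-tiles can be given one prescribed shape, and among the $b$-tiles all shapes but at most one can be made to occur an even number of times.
\end{theorem}

\subsection{Three lemmas}

The first lemma is an instance of Wilson's cyclotomic method \cite{wil72}.

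\begin{lem}\label{lem:cyc}
Let $|S|=b$ be odd. If $h$ is large enough and $\tau_b$ divides $2^h-1$, then $\F_2^h\setminus\{0\}$ can be partitioned into tiles of shape $S$.
\end{lem}

\begin{proof}
Write $\tau=\tau_b$, embed $E$ linearly in $\F_{2^h}$, and let $T_S=\{u_1,\ldots,u_\tau\}$. Let $H_1,\ldots,H_\tau$ be the cosets of the subgroup $H$ of index $\tau$ in $\F_{2^h}^*$. By Weil's bound \cite[Theorem 5.41]{ln97}, multiplicative characters $\psi_1,\ldots,\psi_\tau$, not all trivial, satisfy $\sum_z\prod_i\psi_i(z+u_i)=O_\tau(2^{h/2})$. So the number of $z$ with $u_i(z+u_i)\in H_i$ for all $i$ is $2^h\tau^{-\tau}+O_\tau(2^{h/2})$. Choose such a $z$ outside $E$. The map $u\mapsto u(z+u)$ is linear and injective on $E$, and it sends $T_S$ to a transversal of $H$. The multiples of this tile by the elements of $H$ form the partition.
\end{proof}

For a vector space $V$, let $\Lambda(V)\subset\Z^{V\setminus\{0\}}$ be the group generated by the indicators of all $b$-tiles in $V$. Let $\mathcal R(V)\subset\F_2^{V\setminus\{0\}}$ be spanned by the indicators of the sets $U\setminus\{0\}$, where $U$ is a $t$-dimensional subspace. Since
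\begin{equation}\label{eq:mod2}
1_{T_S}\equiv\sum_{a\in S}1_{U_a\setminus\{0\}}\pmod 2,
\end{equation}
the indicator of a tile of any size lies in $\mathcal R(V)$. So does the all-one vector if $\dim V\geq t$, because each nonzero vector lies in an odd number of $t$-dimensional subspaces.

\begin{lem}\label{lem:lattice}
Let $b$ be odd, $3\leq b\leq q-3$, and $\dim V\geq3t$. If $g\in\Z^{V\setminus\{0\}}$ reduces modulo $2$ to an element of $\mathcal R(V)$, and $\tau_b$ divides the sum of the entries of $g$, then $g\in\Lambda(V)$.
\end{lem}

\begin{proof}
Fix distinct $a,a',c\in\F_q$. The equation
$$(a+c')^{-3}+(a'+c')^{-3}=(a+c)^{-3}+(a'+c)^{-3}$$
has a nonzero right side, so it has at most six solutions $c'$. Choose $c'\notin\{a,a',c\}$ which is not a solution. Then $\xi_{ac},\xi_{ac'},\xi_{a'c},\xi_{a'c'}$ are four distinct nonzero vectors with nonzero sum. So one of them lies outside the span of the other three.

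Take a set $S_0$ of size $b-2$ avoiding $a,a',c,c'$, and write $[a,c]$ for the indicator of $T_{S_0\cup\{a,c\}}$. The indicator of $T_S$ has the value $1_S(i)+1_S(j)-2\cdot1_S(i)1_S(j)$ at $\xi_{ij}$. Writing $e_u$ for the unit vectors, we obtain
$$[a,c]-[a,c']-[a',c]+[a',c']=-2\left(e_{\xi_{ac}}-e_{\xi_{ac'}}-e_{\xi_{a'c}}+e_{\xi_{a'c'}}\right).$$
Given nonzero $u,u'\in V$, there are two injective linear maps $E\to V$ which agree on three of these four vectors and send the remaining one to $u$ and to $u'$. Subtracting the two images of the identity gives
\begin{equation}\label{eq:two}
2(e_u-e_{u'})\in\Lambda(V).
\end{equation}

By \eqref{eq:mod2}, $[a,c]+[a',c]\equiv1_{U_a\setminus\{0\}}+1_{U_{a'}\setminus\{0\}}\pmod 2$. So $\Lambda(V)$ contains, modulo $2$, the sum of the indicators of any two $t$-subspaces that meet in dimension one. As $\dim V\geq3t$, for any two $t$-subspaces there is a third which meets each of them in dimension one. We thus get all sums of an even number of such indicators. A $b$-tile is a sum of an odd number of them, so $\Lambda(V)$ maps onto $\mathcal R(V)$.

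We may therefore assume $g=2g'$. Since $\tau_b$ is odd, it divides the sum of the entries of $g'$. After subtracting a multiple of a tile from $g'$, this sum is zero, and \eqref{eq:two} completes the proof.
\end{proof}

The next lemma converts an integer combination of tiles into an actual partition. It follows the absorbing method of design theory \cite{kee14,bklo16}, which was applied to subspaces in \cite{kss22}.

\begin{lem}\label{lem:absorb}
Let $X\subset V\setminus\{0\}$ and $1_X\in\Lambda(V)$. Then there are a finite space $V'\supset V$ and a set $C\subset V'\setminus V$ such that both $C$ and $X\cup C$ can be partitioned into $b$-tiles.
\end{lem}

\begin{proof}
Write $1_X=\sum_{i\in I^+}1_{T_i}-\sum_{i\in I^-}1_{T_i}$, with repeated tiles allowed. Let $E_i\supset T_i$ be the corresponding image of $E$. Fix a $b$-tile $T\subset E$ and $u_0\in T$. To \emph{glue} a space to the ambient space along a common subspace means to pass to their direct sum with the two copies of that subspace identified.

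For each $i$, glue a new copy of $E_i\otimes E$ along $E_i=E_i\otimes u_0$. The set $P_i=T_i\otimes(T\setminus\{u_0\})$ of pure tensors consists of new vectors, and it is partitioned into the tiles $T_i\otimes u$. It is also partitioned into the sets $P_{i,z}=z\otimes(T\setminus\{u_0\})$, $z\in T_i$. Each $P_{i,z}\cup\{z\}$ is a tile in the subspace $F_{i,z}=z\otimes E$.

For each $z\in V\setminus\{0\}$, pair every index $j\in I^-$ such that $z\in T_j$ with its own index $i\in I^+$ such that $z\in T_i$. One index in $I^+$ remains unpaired at $z$ if $z\in X$, and none otherwise. For a pair $(i,j)$ at $z$ we have $F_{i,z}\cap F_{j,z}=\{0,z\}$. Glue a new copy of $F_{i,z}\otimes F_{j,z}$ along $F_{i,z}+F_{j,z}$, identifying $u\in F_{i,z}$ with $u\otimes z$ and $u'\in F_{j,z}$ with $z\otimes u'$. The set $R_{i,j,z}=P_{i,z}\otimes P_{j,z}$ consists of new vectors. The union $R_{i,j,z}\cup P_{i,z}$ is partitioned into the tiles $u\otimes(P_{j,z}\cup\{z\})$, $u\in P_{i,z}$. Symmetrically, $R_{i,j,z}\cup P_{j,z}$ is partitioned into tiles.

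Let $C$ be the union of all the sets $P_i$ and $R_{i,j,z}$. To partition $C$, use the sets $P_i$ with $i\in I^+$ and the sets $R_{i,j,z}\cup P_{j,z}$. To partition $X\cup C$, use the sets $P_j$ with $j\in I^-$, the sets $R_{i,j,z}\cup P_{i,z}$, and the tiles $P_{i,z}\cup\{z\}$ for which $i$ is unpaired at $z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:part}}\label{sub:proofpart}

Fix $h$ so that Lemma \ref{lem:cyc} applies to all shapes of size $b$ or $b'$. Put $F=\F_{2^h}$ and $g=(2^h-1)/\tau_{b'}$. Let $k_0\in\{0,\ldots,g-1\}$ be the remainder of $k'$ modulo $g$. We may fix $k_0$ and the class of $N$ modulo $h$, since there are finitely many possibilities.

Choose a space $V_0$ with $\dim V_0\geq\max(h,3t,2tg)$ and $\dim V_0\equiv N\pmod h$. In independent subspaces of $V_0$, place one $b''$-tile and $k_0$ $b'$-tiles of the prescribed shape. Let $X$ be the rest of $V_0\setminus\{0\}$. Then $1_X$ reduces to an element of $\mathcal R(V_0)$, and
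$$|X|\equiv2^N-1-k'\tau_{b'}-\tau_{b''}=k\tau_b\pmod{2^h-1}.$$
So $\tau_b$ divides $|X|$. Lemmas \ref{lem:lattice} and \ref{lem:absorb} give a space $V'=V_0\oplus W$ and a set $C\subset V'\setminus V_0$, both of bounded size.

If $K$ is large, then $\F_2^N=V_0\oplus V_1$, where $V_1$ is an $F$-space of dimension at least $\dim W$. Identify $W$ with the $\F_2$-span of some $F$-independent vectors of $V_1$. Distinct nonzero vectors of $W$ then span distinct $F$-lines, so $W\setminus\{0\}$ extends to a set $P$ of representatives of all the $F$-lines of $V_1$. Thus $C\subset V_0\times P$.

Give $V_0$ the structure of a field and choose an injective linear map $\iota:F\to V_0$ with $\iota(1)=1$. As in the standard construction of vector space partitions, define
$$\lambda*(u,z)=(\iota(\lambda)u,\lambda z),\qquad\lambda\in F,\ u\in V_0,\ z\in V_1.$$
This product is bilinear, and multiplication by any $\lambda\neq0$ is injective. It restricts to a bijection from $F^*\times(V_0\times P)$ onto $\F_2^N\setminus V_0$. Hence $\F_2^N\setminus\{0\}$ is partitioned into the following sets:
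\begin{enumerate}
\item[(a)] the $k_0+1$ tiles already placed;
\item[(b)] the set $X\cup C$ and the sets $\lambda*C$ with $\lambda\neq0,1$;
\item[(c)] the sets $F^**p$ with $p\in(V_0\times P)\setminus C$.
\end{enumerate}
The sets in (b) can be partitioned into $b$-tiles. Each set in (c) is an $h$-dimensional subspace with its zero removed, so Lemma \ref{lem:cyc} applies to it.

Partition any $(k'-k_0)/g$ of the sets in (c) into $b'$-tiles of the prescribed shape. This brings the number of $b'$-tiles to $k'$. Since (a) and (b) have bounded total size and $k\geq K$, there are enough sets for this, and at least $\binom qb$ of them remain. For each shape occurring an odd number of times in (b), partition one remaining set into tiles of that shape. This adds an odd number $(2^h-1)/\tau_b$ of them. Partition all the other sets into $b$-tiles of a single shape. By counting, there are $k$ $b$-tiles in total. \qed

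\section{Construction of biregular graphs}\label{sect:graphs}

\subsection{From partitions to graphs}

The next proposition follows the constructions of Wallis \cite{wal71}, McFarland \cite{mcf73}, Fon-Der-Flaass \cite{fdf02} and Muzychuk \cite{muz07}. They use parallel classes of affine designs, which correspond to $b=1$. General tiles allow edge densities $b/q$ between the fibres.

\begin{proposition}\label{prop:graph}
Let $c,\beta_1,\ldots,\beta_m$ be positive integers such that $b_{ij}=c\beta_i\beta_j+\delta_{ij}<q$ for all $i,j$. Suppose that for each $i$ the set $\F_2^N\setminus\{0\}$ is partitioned into $b_{ij}$-tiles $T_{ij}$, $1\leq j\leq m$, and that $T_{ij}$ and $T_{ji}$ have the same shape. Put $\theta=2^N/q$. Then there is a connected graph on $\{1,\ldots,m\}\times\F_2^N$ whose distinct eigenvalues are
$$\theta\Big(1+c\sum_j\beta_j^2\Big),\qquad\theta,\qquad-\theta.$$
The vertex $(i,z)$ has valency $\theta(1+c\beta_i\sum_j\beta_j)$. The adjacency matrix differs from the matrix with entries $c\beta_i\beta_j/q$ by a matrix of operator norm $\theta$.
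\end{proposition}

\begin{proof}
Write $T_{ij}=\phi_{ij}(T_{S_{ij}})$ with $S_{ij}=S_{ji}$. For $\xi\in\F_2^N$ let $\chi_\xi(z)=(-1)^{\xi\cdot z}$. Let $\phi_{ij}^*:\F_2^N\to E$ be the adjoint map, so that $\chi_\xi\circ\phi_{ij}^*=\chi_{\phi_{ij}\xi}$ for $\xi\in E$. Choose $o_i\in E\setminus D_{S_{ii}}$, and join $(i,z)$ to $(j,z')$ when
$$\phi_{ij}^*z+\phi_{ji}^*z'+\delta_{ij}o_i\in D_{S_{ij}}.$$
This relation is symmetric and has no loops. By Lemma \ref{lem:flat}, the block of the adjacency matrix $A$ between the fibres $i$ and $j$ is
\begin{equation}\label{eq:block}
A_{ij}=\frac{b_{ij}}qJ+\frac1q\sum_{\xi\in T_{S_{ij}}}\pm\,\chi_{\phi_{ij}\xi}\,\chi_{\phi_{ji}\xi}^T.
\end{equation}

The characters of the individual fibres form an orthogonal basis. Each nontrivial character of the fibre $j$ belongs to exactly one tile $T_{ji}$. So on the span of the nontrivial characters, $A$ is $\theta$ times a symmetric signed permutation matrix, and its eigenvalues there are $\pm\theta$. On vectors constant on the fibres, $A$ acts as $\theta(I+c\beta\beta^T)$.

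This gives the valencies, the norm and the eigenvalues; $-\theta$ occurs because $\operatorname{tr}A=0$. The largest eigenvalue is simple and has a positive eigenvector, so the graph is connected.
\end{proof}

\subsection{Choice of parameters}

Let $m_1$ of the numbers $\beta_j$ equal $a_1$ and let the other $m_2$ equal $a_2>a_1$. For the partitions to exist, the sizes of the tiles in each fibre must add up to $2^N-1=q\theta-1$. Put $B=ca_1a_2$ and
\begin{equation}\label{eq:m}
\ell=\frac{\theta-1}B,\qquad
m_1=\frac{\ell\left(ca_2(a_1+a_2)-q\right)+2}{ca_1(a_2-a_1)},\qquad
m_2=\frac{\ell\left(q-ca_1(a_1+a_2)\right)-2}{ca_2(a_2-a_1)}.
\end{equation}
Then $\sum_j\beta_j=\ell(a_1+a_2)$ and $c\sum_j\beta_j^2=q\ell-2$. Hence, for both values of $\beta_i$,
\begin{equation}\label{eq:count}
\sum_jb_{ij}(q-b_{ij})=qc\ell\beta_i(a_1+a_2-\beta_i)+q-1=qB\ell+q-1=q\theta-1.
\end{equation}
It remains to make the numbers \eqref{eq:m} integers while $\theta$ is a power of two.

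\begin{lem}\label{lem:arith}
Let $0<\rho<1$ and $p,\varepsilon>0$. There are odd positive integers $c$, $a_1<a_2$ and $t$, with $q=2^t>1/\varepsilon$, such that
$$|a_1/a_2-\rho|<\varepsilon,\qquad|B/q-p|<\varepsilon,$$
and the numbers \eqref{eq:m} are integers for infinitely many powers of two $\theta$.
\end{lem}

\begin{proof}
Choose $a_1\equiv1\pmod6$ and $a_2=a_1+4^d$, $d\geq1$, with $|a_1/a_2-\rho|<\varepsilon$. Both are coprime to $6$. Let $\sigma_0$ be the multiplicative order of $2$ modulo $3(a_1a_2)^2$, which is even. Let $\nu_3$ be the $3$-adic valuation. Since $\log3/\log4$ is irrational, there are an odd $j$ and an integer $i>\nu_3(\sigma_0)$ with $|2^j/3^i-p|<\varepsilon$.

For even $\sigma$ we have $\nu_3(2^\sigma-1)=1+\nu_3(\sigma)$. So there are arbitrarily large multiples $\sigma$ of $\sigma_0$ with
$$2^\sigma-1=3^iB,\qquad3\nmid B,\qquad(a_1a_2)^2\mid B.$$
Put $c=B/(a_1a_2)$ and $t=\sigma-j$. Then $c$ and $t$ are odd, and $B/q=(1-2^{-\sigma})2^j/3^i$. Fix $\sigma$ so large that $|B/q-p|<\varepsilon$, $q>1/\varepsilon$ and $4^d\mid q$.

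Every prime divisor of $B$ divides $c$, so $G=q-ca_1^2-ca_2^2$ is coprime to $B$. For $\theta=2^{\sigma e}=(1+3^iB)^e$, the number $\ell$ is an integer congruent to $3^ie$ modulo $B$. Hence $\ell G\equiv2\pmod B$ for infinitely many $e$.

For these $e$, the numerator of $m_1$ is congruent to $2-\ell G\equiv0$ modulo $ca_1$, and the numerator of $m_2$ is congruent to $\ell G-2\equiv0$ modulo $ca_2$. Modulo $a_2-a_1=4^d$ the two numerators are congruent to $\pm(2\ell B+2)=\pm2\theta$, which is zero for large $e$. Since $ca_1$ and $ca_2$ are odd, $m_1$ and $m_2$ are integers.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:exist}}\label{sect:proofs}

For $x=\rho y$ and $y>0$, equation \eqref{eq:xy} is equivalent to
\begin{equation}\label{eq:balance}
wy\left(y(x+y)-1\right)=(1-w)x\left(1-x(x+y)\right).
\end{equation}
If $\rho>0$, then \eqref{eq:adm} is equivalent to $y\leq1$. So \eqref{eq:xy} is a homeomorphism from the interior of the admissible region onto the open set
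\begin{equation}\label{eq:open}
0<x<y<1,\qquad x(x+y)<1<y(x+y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
By Lemma \ref{lem:arith}, any point of \eqref{eq:open} can be approximated by points
$$x=a_1\sqrt{c/q},\qquad y=a_2\sqrt{c/q}$$
with $q$ arbitrarily large. Fix such a point satisfying \eqref{eq:open}, with $t\geq5$ and $3\leq ca_1^2<ca_2^2\leq q-3$. Let $\theta\to\infty$ through the values given by the lemma, and put $2^N=q\theta$. By \eqref{eq:m} and \eqref{eq:open}, the integers $m_1$ and $m_2$ are positive for large $\theta$ and grow linearly with it.

Apply Theorem \ref{thm:part} with
$$b=ca_1^2,\quad b'=B,\quad b''=b+1,\quad k=m_1-1,\quad k'=m_2.$$
Its hypothesis holds by \eqref{eq:count}. Use the resulting partition in every fibre with $\beta_i=a_1$. Do the same in the other fibres with the indices $1$ and $2$ exchanged, prescribing the same shape for the $B$-tiles.

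We must label the tiles so that $T_{ij}$ and $T_{ji}$ have the same shape. For fibres of different types this is automatic. Suppose the shape $S$ occurs $k_S$ times among the $b$-tiles of a fibre of the first type, so $\sum_S k_S=m_1-1$. The complete graph on these $m_1$ fibres splits into spanning regular subgraphs of degrees $k_S$. Indeed, if $m_1$ is even, it splits into perfect matchings. If $m_1$ is odd, it splits into $2$-factors, and all $k_S$ are even because at most one of them is odd and their sum is even. Assign the tiles of shape $S$ to the edges of the corresponding subgraph. Treat the second type in the same way.

Proposition \ref{prop:graph} now gives a biregular graph with three eigenvalues and $v=(m_1+m_2)q\theta$ vertices, so $\theta=o(v)$. By \eqref{eq:m},
$$\frac{m_2}{m_1}\longrightarrow\frac{x\left(1-x(x+y)\right)}{y\left(y(x+y)-1\right)}.$$
By \eqref{eq:balance}, the graphs converge to $W_{\rho,w}$ for the pair $(\rho,w)$ corresponding to $(x,y)$. Such pairs are dense in the admissible region.
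\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a prime $n$, join two points of $\F_n^2$ when the line through them has one of $k$ fixed directions. For $2\leq k\leq n$ this graph has the three eigenvalues $k(n-1)$, $n-k$ and $-k$. Letting $k/n$ converge, we obtain all constants as limits. The graphons in (ii) are limits of the trivial graphs of Lemma \ref{lem:small}. Those in (iii) are limits by Theorem \ref{thm:exist}, because $W_{\rho,w}$ depends continuously on the admissible pair.

Conversely, a limit of trivial graphs is of type (i) or (ii). Consider a convergent sequence of nontrivial graphs, with the notation of Section \ref{sect:basic}. We show that its limit is of type (i) or (iii), passing to subsequences freely.

If $\theta_0=o(v)$, the limit is zero. Otherwise the entries of $f$ are bounded, since $f_u^2\leq v/\theta_0$. We may assume that their distribution converges to that of a function $g$, and that $rs/v\leq1$ converges to a number $\kappa$. By Lemma \ref{lem:rank} and \eqref{eq:M}, the limit is $g\otimes g$. So $0\leq g\leq1$, and $\theta_0/v\to\int g^2>0$.

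The vector of valencies $A\one$ has entries $(\theta_0+s)f_u^2+rs$. It is also within $o(v^{3/2})$ of $ff^T\one$ in the Euclidean norm. Therefore
$$g^2\int g^2-g\int g+\kappa=0\quad\text{almost everywhere.}$$
If $g$ is not constant, it takes two values $x<y$, on sets of measures $1-w$ and $w$ with $0<w<1$, and $x+y=\int g/\int g^2$. This is \eqref{eq:xy} with $\rho=x/y$. If $x>0$, the pair $(\rho,w)$ is admissible because $y\leq1$.

It remains to treat $x=0$. Then $y=1$, and we must show that $w\geq\frac12$. Choose $\varepsilon\to0$ slowly enough that
$$X=\{u:f_u\leq\varepsilon\},\qquad Y=\{u:|f_u-1|\leq\varepsilon\}$$
have $(1-w+o(1))v$ and $(w+o(1))v$ elements. Let $n_u$ be the number of neighbours of $u$ in $X$, and put
$$\Delta=\sum_un_u=\sum_{u\in X}d_u\geq rs|X|.$$
If $z\in X$ is adjacent to $u$, then $M_{uz}=-1+O(\varepsilon)$. So \eqref{eq:M} and Lemma \ref{lem:small} give
\begin{equation}\label{eq:upper}
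n_u=O(rs)\ \text{ for all }u,\qquad n_u\leq(1+o(1))(r+1)(s-1)\ \text{ for }u\in Y.
\end{equation}
In particular, the vertices outside $X\cup Y$ contribute $o(\Delta)$ to $\sum_u n_u$.

From $Af=\theta_0f$ we get $\sum_{u\in X}f_u=O(\Delta/v)$. This sum is also at most $\varepsilon v$, so its square is $o(\Delta)$. The inequality $1_X^TM1_X\geq0$ now gives
$$\sum_{u\in X}n_u\leq r|X|+o(\Delta)\leq\Delta/s+o(\Delta).$$
Since $s\geq\sqrt2$, it follows that
\begin{equation}\label{eq:lower}
\sum_{u\in Y}n_u\geq(1-o(1))\left(1-\frac1s\right)\Delta\geq(1-o(1))\,r(s-1)|X|.
\end{equation}
Comparing with \eqref{eq:upper}, we get $(1-w)r\leq(1+o(1))w(r+1)$. If $r\to\infty$, then $w\geq\frac12$.

Suppose instead that $r$ is bounded. Let $u\in Y$ and let $Z$ be its set of neighbours in $X$. As $M\succeq0$,
$$(1-o(1))n_u^2=\Big(\sum_{z\in Z}M_{uz}\Big)^2\leq M_{uu}\cdot1_Z^TM1_Z\leq(r+f_u^2)(rn_u+\varepsilon^2n_u^2).$$
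So $n_u=O(1)$. By \eqref{eq:lower}, $\Delta=O(v)$, and hence $\sum_{u\in X}f_u=O(1)$. Thus $\Omega(v)$ vertices have bounded valency and $\alpha_u=O(v^{-1/2})$. Two of them are nonadjacent, and their number of common neighbours $\alpha_u\alpha_z$ lies strictly between $0$ and $1$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:val}]
If \eqref{eq:adm} holds, take a diagonal sequence of the graphs from Theorem \ref{thm:exist}. They are nonbipartite because $\theta_0>\theta$. Conversely, nonbipartite biregular graphs with three eigenvalues are nontrivial. A subsequential limit of the given sequence has two positive degrees with ratio $\rho$, the larger on a set of measure $w$. By the last proof it is $W_{\rho,w}$, and $(\rho,w)$ is admissible.
\end{proof}

\section{Coherent rank}\label{sect:rank}

In this section we use the freedom left in the partitions.

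\begin{proof}[Proof of Theorem \ref{thm:rank}]
We keep the notation of the proof of Theorem \ref{thm:exist}. Let $I_2$ be the diagonal indicator matrix of the vertices of the larger valency. It lies in the algebra defining the coherent rank, because the diagonal part of $A^2$ does. So the coherent rank is at least the number of distinct entries of $AI_2A$.

Let $i$ be a fibre of the first type, and let $\mathcal T_i$ be the union of its $B$-tiles. By \eqref{eq:block}, the entry of $AI_2A$ at the vertices $(i,0)$ and $(i,z)$ equals
$$\frac{2^N}{q^2}\Big(m_2B^2+\sum_{\xi\in\mathcal T_i}\chi_\xi(z)\Big).$$

In the notation of Subsection \ref{sub:proofpart}, fix $z\neq0$ orthogonal to $V_0$. A set of type (c) contained in $\mathcal T_i$ contributes $2^h-1$ to the sum if it is orthogonal to $z$, and $-1$ otherwise. There are $\Theta(2^N)$ sets of type (c), and a proportion $2^{-h}+o(1)$ of them are orthogonal to $z$.

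The sets used for $B$-tiles could be selected arbitrarily, and their proportion tends to a limit strictly between $0$ and $1$. So the sum can be given $\Omega(2^N)$ different values without changing the number of tiles of any shape. We may make different selections in the $m_1=\Theta(2^N)$ fibres of the first type. Since $v=\Theta(2^{2N})$, the theorem follows.
\end{proof}

\section{Discussion}\label{sect:discuss}

We conclude with some questions that our results leave open.

\begin{enumerate}
\item De Caen's question remains open. Proposition \ref{prop:graph} cannot produce a third valency, because the condition on the sizes of the tiles is quadratic in $\beta_i$. It would be interesting to find an infinite family with three valencies.

\item Our graphs have $r=s$. Which triples $(\rho,w,r/s)$ occur as limits of biregular graphs with three eigenvalues?

\item Theorem \ref{thm:main} does not distinguish between sequences with $o(v^2)$ edges. We do not know the possible ratios of valencies in that range.

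\item The orders of our graphs are enormous, since Theorem \ref{thm:part} needs $2^N$ to be very large compared with $q$. Does that theorem hold with $K$ polynomial in $q$?

\item The adjacency matrices in Theorem \ref{thm:exist} satisfy $AA^T=\theta^2I+\alpha\alpha^T$, so they are uniform multiplicative designs \cite{rys72,bm81} with two block sizes. It is natural to ask for all limits of uniform multiplicative designs, without the assumption of symmetry.
\end{enumerate}

\end{document}
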